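\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}

\title[Shalika Periods by Comparison]{On Shalika Periods and a Comparison of Theta Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a quaternion division algebra over a number field, split at
infinity. Gan and Takeda determined which cuspidal representations of
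$GL_2(D)$ have a Shalika period. We give a shorter proof of their theorem in
its full generality. When the Jacquet-Langlands lift is cuspidal, we move the
period between $GL_2(D)$ and $GL_4$ by comparing two theta integrals orbit by
orbit. No Siegel-Weil formula, zeta integral or $L$-function on $GSp_4$ is
involved. When the lift is not cuspidal, the theorem follows from weak
approximation.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix a number field $F$, its adele ring $\A$ and a non-trivial character $\psi$
of $F\backslash\A$, and write $[H]=H(F)\backslash H(\A)$. Let $D$ be a
quaternion division algebra over $F$, ramified at the set of places $\Sigma$,
and let $M=M_2(F)$. The letter $B$ stands for either $D$ or $M$, with reduced
norm $\N$ and reduced trace $\Tr$. In $GL_2(B)$ we put
\[ n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
   d(a)=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad
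   \Delta(h)=\begin{pmatrix}h&0\\0&h\end{pmatrix}. \]
The elements $n(x)$ form the unipotent radical $N$ of the upper triangular
parabolic subgroup $P$. Normalized induction from $P$ is written
$\tau_1\times\tau_2$.

Let $\pi$ be a cuspidal representation of $GL_2(B)(\A)$ with central character
$\mu^2$. For $\varphi\in\pi$, set
\[ \cW(\varphi)=\int_{B\backslash B_\A}\varphi(n(x))\,\psi(-\Tr x)\,dx,\qquad
   \cS_B(\varphi)=\int_{[PB^\times]}\cW(\Delta(h)\varphi)\,\mu(\N h)^{-1}\,dh. \]
One says that $\pi$ has a \emph{Shalika period with respect to $\mu$} when
$\cS_B$ does not vanish on $\pi$. In the split case there is a classical
criterion \cite[\S 8, Thm.~1]{JS1}.

\begin{Thm}[Jacquet-Shalika]\label{T:JS}
A unitary cuspidal representation $\Pi$ of $GL_4(\A)$ with central character
$\mu^2$ has a Shalika period with respect to $\mu$ if and only if
$L^S(s,\Pi,\bigwedge^2\otimes\mu^{-1})$ has a pole at $s=1$.
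\end{Thm}

Jacquet and Martin \cite{JM} showed, under some additional hypotheses, that the
pole is also necessary for $GL_2(D)$. Gan and Takeda found that it is not
sufficient, and gave the exact criterion \cite[Thm.~1.3]{GT1}. Our purpose is to
give a simpler proof of their result, which is the following.

\begin{Thm}[Gan-Takeda]\label{T:main}
Assume that $\Sigma$ contains no archimedean place. Let $\pi_D$ be a cuspidal
representation of $GL_2(D)(\A)$ with central character $\mu^2$, and let
$\Pi=JL(\pi_D)$.
\vskip 5pt

\noindent (i) If $\Pi$ is cuspidal, then (A) and (B) are equivalent:
\begin{enumerate}
\item[(A)] $\cS_D$ is non-zero on $\pi_D$.
\item[(B)] $L^S(s,\pi_D,\bigwedge^2\otimes\mu^{-1})$ has a pole at $s=1$, and
there is no $v\in\Sigma$ at which $\pi_{D,v}\cong\tau_1\times\tau_2$ for
representations $\tau_1,\tau_2$ of $D_v^\times$ with central character $\mu_v$.
\end{enumerate}
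\vskip 5pt

\noindent (ii) If $\Pi$ is not cuspidal, so that it is the irreducible quotient
of $\tau|\cdot|^{1/2}\times\tau|\cdot|^{-1/2}$ for a cuspidal representation
$\tau$ of $GL_2(\A)$, then (C), (D) and (E) are equivalent:
\begin{enumerate}
\item[(C)] $\cS_D$ is non-zero on $\pi_D$.
\item[(D)] The central character $\omega_\tau$ of $\tau$ is $\mu$.
\item[(E)] $L^S(s,\pi_D,\bigwedge^2\otimes\mu^{-1})$ has a pole at $s=2$.
\end{enumerate}
\end{Thm}

The proof in \cite{GT1} identifies $GL_2(B)$, up to the center, with
$GSO(B\oplus\HH)$, where $\HH$ is the hyperbolic plane, and uses theta lifts
to and from $GSp_4$. For (B)$\Rightarrow$(A), the period of a lift over $O(D)$
is turned into a zeta integral of Piatetski-Shapiro and Rallis by the
Siegel-Weil formula, and is then analyzed with the regularized Siegel-Weil
formula. The multiplicity one theorem of Jiang and Soudry for $GSp_4$ is also
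needed. The implication (A)$\Rightarrow$(B) uses Shahidi's non-vanishing theorem
and an explicit determination of local theta lifts. Part (ii) uses a further
theta lift, from $GL_2$.

Non-vanishing of the lift from $GSp_4$ was taken up again by Takeda \cite{T}.
Today one may also invoke the general criterion of \cite{GQT} and \cite{Y},
which rests on the doubling method and the regularized Siegel-Weil formula.
Haan and Kwon \cite{HK} have extended the necessity of the global condition to
$SO_{2n}\times SO_3$. Matringe, Offen and Yang \cite{MOY} use intertwining
periods to treat linear periods on inner forms of $GL_{2n}$; there the central
value $L(1/2,\Pi)$ enters as well.
\vskip 5pt

The idea of this paper is that the period over $SO(D)$ need not be evaluated.
It is enough to compare it with the period over $SO(M)$. If the Schwartz
functions at the places of $\Sigma$ are supported on pairs of vectors spanning
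an anisotropic plane, then the theta integrals over $[SO(D)]$ and $[SO(M)]$
converge absolutely, and they can be made equal term by term. This one identity
carries the period in both directions, so Theorem \ref{T:JS} accounts for the
$L$-function. The explicit local theta lifts are replaced by the short lemmas of
Section \ref{S:local}. Part (ii) needs no theta lift at all.

The results we quote are listed in Section \ref{S:theta}. One of them, Howe
duality in residual characteristic two \cite{GT3}, is more recent than
\cite{GT1}; it is needed only in Lemma \ref{L:division}.

Several ingredients of the argument are borrowed. The dual pairs, the choice of
the orthogonal period, and the use of the composition series (T4) below to
locate the local obstruction all come from \cite{GT1}, which follows \cite{KRS}.
The equality of theta integrals is in the spirit of Kudla's matching principle
\cite[\S 4]{K2}. That principle is usually deduced from the Siegel-Weil formula,
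whereas we match elliptic orbits, as in a simple trace formula. The proof of
(ii) is a case of the familiar uniqueness of degenerate Whittaker models of Speh
representations; see \cite{C} for inner forms. The sources of the other lemmas
are given where they appear.

\section{\bf Theta Lifts and Orthogonal Periods}\label{S:theta}

From now on $\Sigma$ consists of finite places, so that $\N$ is surjective over
$F$, $F_v$ and $\A$. Twisting $\pi_D$ by the $t$-th power of the absolute value
of the reduced norm, and $\mu$ by $|\cdot|^{2t}$, affects none of (A)--(E). We
therefore assume that $\mu$ is unitary. Cuspidal representations are
irreducible and are identified with their spaces of smooth vectors. We write
$\pi_M=\Pi$.

We use the following facts about general linear groups.
\begin{itemize}
\item[(G1)] Multiplicity one and strong multiplicity one hold for cuspidal
representations of $GL_2(B)$, and $\Pi_v\cong\pi_{D,v}$ for $v\notin\Sigma$.
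If $\Pi$ is cuspidal and $v\in\Sigma$, then the generic representation $\Pi_v$
is either square-integrable or of the form $\delta_1\times\delta_2$, with
$\delta_i$ essentially square-integrable on $GL_2(F_v)$. If the $\delta_i$ are
unitary, then $\pi_{D,v}$ is induced from their transfers to $D_v^\times$
\cite[Thm.~5.1]{B}.
\item[(G2)] A cuspidal representation of $GL_4$ is not nearly equivalent to a
constituent of $\tau_1\times\tau_2$ with $\tau_i$ automorphic on $GL_2$
\cite{JS2}.
\item[(G3)] An irreducible generic representation of $GL_4$ over a $p$-adic
field has no non-zero $Sp_4$-invariant linear form \cite{HR}.
\end{itemize}
\vskip 5pt

Let $V_B$ be the space of matrices
$X=\left(\begin{smallmatrix}a&x\\ \bar x&c\end{smallmatrix}\right)$ with
$a,c\in F$ and $x\in B$, with quadratic form $\N(x)-ac$. Then $V_B=B\oplus\HH$,
where $\HH$ is spanned by $e=\diag(1,0)$ and $e'=\diag(0,1)$. The actions
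$X\mapsto z\,gX\bar g^t$ and $x\mapsto\alpha x\bar\beta$ give
\[ GSO(V_B)=(GL_2(B)\times GL_1)/\{(z,z^{-2})\},\qquad
   GSO(B)=(B^\times\times B^\times)/\{(z,z^{-1})\}. \]
Thus $\pi_B\boxtimes\mu$ is a representation of $GSO(V_B)$.

Let $U$ be an even-dimensional quadratic space of trivial discriminant, and let
$Q(x)\in\Sym_2$ be the Gram matrix of $x\in U^2$. The Weil representation
$\omega_U$ of $Sp_4\times O(U)$ acts on the Schwartz space $S(U^2)$. The element
$b\in\Sym_2$ of the Siegel unipotent radical acts by multiplication by
$\psi(\operatorname{tr}\,bQ(x))$. Orthogonal sums correspond to tensor products,
and a partial Fourier transform identifies $\omega_\HH$ with the linear action
of $Sp_4$ on $S(W)$, where $W$ is the $4$-dimensional symplectic space.

As in \cite{Ro}, we extend $\omega_U$ to the group $R_U$ of pairs
$(g,h)\in GSp_4\times GSO(U)$ with a common similitude factor $\lambda$:
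\[ \omega_U(\diag(1_2,\lambda 1_2),h)\,\phi(x)
   =|\lambda|^{-\frac12\dim U}\phi(h^{-1}x). \]
Over a $p$-adic field, irreducible representations $\sigma$ of $GSp_4$ and
$\rho$ of $GSO(U)$ \emph{correspond} if
$\Hom_{R_U}(\omega_U,\sigma\otimes\rho)\neq0$. In that case the resulting map
\begin{equation}\label{E:onto}
 \omega_U\otimes\rho^\vee\longrightarrow\sigma
\end{equation}
is onto, because its image is stable under $GSp_4$.

Globally, put $\theta_\phi(g,h)=\sum_{x\in U^2}\omega_U(g,h)\phi(x)$. The lift
of a cusp form $f$ on $GSp_4$ is
\[ \theta(\phi,f)(h)=\int_{[Sp_4]}\theta_\phi(g_1g,h)\,\overline{f(g_1g)}\,dg_1,
   \qquad (g,h)\in R_U(\A). \]
For $U=V_B$, let $\Theta_B(\sigma)$ be the span of these functions as $f$ runs
over a cuspidal representation $\sigma$. The lift $\theta(\phi,\varphi)$ of a
cusp form $\varphi$ on $GSO(U)$ is defined symmetrically, by integration over
$[SO(U)]$. The two lifts are adjoint:
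$\langle\theta(\phi,f),\varphi\rangle=\langle\theta(\phi,\varphi),f\rangle$. If
this pairing is non-zero on two cuspidal representations, then their components
correspond at every finite place.

We use the following general facts about the theta correspondence. All but the
first are over a $p$-adic field.
\begin{itemize}
\item[(T1)] The lift of a cuspidal representation to a member of a symplectic or
orthogonal Witt tower is cuspidal if the lifts to all earlier members vanish
\cite{Ra}. Both conditions are tested on the isometry groups, so this applies to
similitude lifts.
\item[(T2)] The character $\det$ of $O(U)$ is not a quotient of $S(U^n)$ when
$n<\dim U$ \cite[Appendix]{Ra}.
\item[(T3)] For irreducible $\rho$, the representation
$(\omega_U\otimes\rho^\vee)_{SO(U)}$ of $GSp_4$ has finite length (\cite{K1},
\cite[Lemma 2.2]{GT2}). For $U=V_B$, each of two corresponding representations
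determines the other (Howe duality).
\item[(T4)] Let $\cR(B)$ be the representation of $Sp_4$ on the
$SO(B)$-coinvariants of $\omega_B$; by (T2), these are also the
$O(B)$-coinvariants. If $B$ is a division algebra, $\cR(B)$ is irreducible. If
$B$ is split, $\cR(B)$ has a unique irreducible submodule $\cR^0$, and
$\cR(B)/\cR^0$ is a quotient of $\omega_\HH$ (\cite{KR1}, \cite[\S1]{KRS}).
\item[(T5)] The $Sp_4$-coinvariants of $\omega_{\HH^5}$ embed in the
representation of $O(\HH^5)$ unitarily induced from the trivial character of the
Siegel parabolic subgroup (\cite{Ra}, \cite[Ch.~3, IV]{MVW}).
\end{itemize}
Howe duality is proved in \cite{W} and \cite{GT3} for isometry groups, and
\cite{Ro} deduces it for $GO(V_B)$. The passage to $GSO(V_B)$ is as in
\cite[Lemma 3.1]{GT2}. Namely, irreducible representations of $O(V_B)$ are
self-dual, so by (T2) with $n=4$, such a representation and its twist by $\det$
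cannot both be quotients of $\omega_{V_B}$. Hence a representation of $GSO(V_B)$
occurring in the correspondence extends to $GO(V_B)$, and exactly one extension
occurs.
\vskip 5pt

We now replace the Shalika period by the period over $SO(B)\subset SO(V_B)$:
\[ \cP_B(\varphi)=\int_{[SO(B)]}\varphi(h)\,dh. \]
Since cusp forms decrease rapidly, $\cP_B$ is a continuous linear form on any
cuspidal representation. The next lemma uses the unfolding of Friedberg and
Jacquet \cite{FJ}.

\begin{Lem}\label{L:periods}
Let $\pi\boxtimes\mu$ be a cuspidal representation of $GSO(V_B)$. Then $\cP_B$
is non-zero on $\pi\boxtimes\mu$ if and only if $\cS_B$ is non-zero on $\pi$.
\end{Lem}

\begin{proof}
Let $B^1$ be the group of elements of norm one. Then
$SO(B)=B^1\rtimes PB^\times$, where $PB^\times$ is the stabilizer of $1\in B$,
and
\[ \cP_B(\varphi)=\int_{[PB^\times]}\int_{[B^1]}
   \varphi(d(a)\Delta(h))\,\mu(\N h)^{-1}\,da\,dh. \]
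Expand $\varphi=\sum_{\beta\in B}\varphi_\beta$ along $N$, where $\varphi_\beta$
transforms by $\psi(\Tr\beta x)$. All derivatives of $\varphi$ decrease rapidly
on $[N\rtimes SO(B)]$. Integration by parts in $x$ then shows that
$\sum_\beta|\varphi_\beta|$ decreases rapidly on $[SO(B)]$, so we may rearrange
freely.

The term $\varphi_0$ vanishes. If $B=M$ and $\beta$ has rank one, the stabilizer
of $\beta$ in $d(B^1)$ is a unipotent group $U_\beta$. The integral of
$\varphi_\beta$ over $[U_\beta]$ vanishes, since it factors through the constant
term of $\varphi$ along a parabolic subgroup of type $(1,3)$. So these terms
contribute nothing. For invertible $\beta$ we have
$\varphi_\beta(g)=\cW(d(\beta)g\varphi)$. Put
$B^\sharp=B^\times B^1_\A=\{a\in B_\A^\times:\N a\in F^\times\}$. Collapsing the
sum with the inner integral and substituting $a\mapsto hah^{-1}$ gives
$\cP_B(\varphi)=\int_{B^\sharp}\cS_B(d(a)\varphi)\,da$. Hence
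\[ \cP_B(n(x)\varphi)=\int_{B^\sharp}\psi(\Tr ax)\,\cS_B(d(a)\varphi)\,da
   \qquad(x\in B_\A). \]
The right side is the Fourier transform of a finite measure on $B_\A$. It
vanishes for all $x$ if and only if $\cS_B(d(a)\varphi)=0$ for all
$a\in B^\sharp$.
\end{proof}

Let $T_0=Q(e,e')$, a split non-degenerate binary form.

\begin{Prop}\label{P:sigma}
Suppose that $\Pi$ is cuspidal and that $\cS_{B_0}$ is non-zero on $\pi_{B_0}$
for some $B_0\in\{D,M\}$. Then there is a unitary cuspidal representation
$\sigma$ of $GSp_4(\A)$ such that:
\begin{enumerate}
\item[(i)] the $T_0$-th Fourier coefficient is non-zero on $\sigma$;
\item[(ii)] $\sigma_v$ corresponds to $\pi_{B_0,v}\boxtimes\mu_v$ for all finite
$v$;
\item[(iii)] $\Theta_B(\sigma)\subset\pi_B\boxtimes\mu$ for both $B=D$ and
$B=M$;
\item[(iv)] $\cP_{B_0}$ is non-zero on $\Theta_{B_0}(\sigma)$.
\end{enumerate}
\end{Prop}

\begin{proof}
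Write $V=V_{B_0}$ and $\rho=\pi_{B_0}\boxtimes\mu$. Cusp forms are orthogonal to
constants, so by (T1) the lift of $\rho$ to $SL_2$ is cuspidal. Its non-constant
Fourier coefficients unfold to periods of $\rho$ over stabilizers of anisotropic
vectors of $V$. At a finite place $v\notin\Sigma$ we have
$V_v\cong\bigwedge^2F_v^4$, and the stabilizer of such a vector in $SL_4$ is a
symplectic group. These periods therefore vanish by (G3). So the lift to $SL_2$
is zero, and the lift to $GSp_4$ is cuspidal.

By Witt's theorem, the $T_0$-th coefficient of $\theta(\phi,\varphi)$ at the
identity is
\[ \int_{SO(B_0)(\A)\backslash SO(V)(\A)}
   \phi(h^{-1}e,h^{-1}e')\,\overline{\cP_{B_0}(h\varphi)}\,dh. \]
The domain of integration is the closed subset $Q^{-1}(T_0)$ of $V_\A^2$. By
Lemma \ref{L:periods}, the integral is thus non-zero for some $\varphi\in\rho$
and some compactly supported $\phi$. Decomposing $\theta(\phi,\varphi)$ in the
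cuspidal spectrum, we find a $\sigma$ which satisfies (i) and is not orthogonal
to $\theta(\phi,\varphi)$. Then (ii) holds, and $\Theta_{B_0}(\sigma)\neq0$ by
adjointness.

We turn to (iii). The lift of $\sigma$ to $GSO(\HH)$ vanishes: its kernel is a
sum over $W$, and the stabilizer in $Sp_4$ of a vector is either $Sp_4$ or has
the unipotent radical of a Klingen parabolic as a normal subgroup. So the lift
of $\sigma$ to $GSO(B)$ is cuspidal; for $B=D$ this is automatic. If it were
non-zero, it would pair non-trivially with a cuspidal representation
$\tau_1\boxtimes\tau_2$. By (ii), Lemma \ref{L:induction} and (T3), $\Pi_v$ would
be a subquotient of $\tau_{1,v}\times\tau_{2,v}$ for almost all $v$. After
transferring the $\tau_i$ to $GL_2$, this contradicts (G2).

Hence the lift to $GSO(B)$ is zero, and $\Theta_B(\sigma)$ is cuspidal by (T1).
By (ii) and (T3), any cuspidal representation which is not orthogonal to
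$\Theta_B(\sigma)$ is nearly equivalent to $\pi_B\boxtimes\mu$, and so equals it
by (G1). This proves (iii).

Finally, $\Theta_{B_0}(\sigma)$ is a non-zero invariant subspace of $\rho$, and
is therefore dense in $\rho$. So (iv) follows from Lemma \ref{L:periods}.
\end{proof}

\section{\bf A Comparison of Two Theta Integrals}\label{S:compare}

Let $\A^\Sigma$ be the ring of adeles away from $\Sigma$, and let
$F_\Sigma=\prod_{v\in\Sigma}F_v$. We identify $D\otimes\A^\Sigma$ with
$M\otimes\A^\Sigma$, and use the same Haar measure on $SO(D)(\A^\Sigma)$ and
$SO(M)(\A^\Sigma)$.

The comparison rests on a simple remark. Over $F$ or $F_v$, an anisotropic binary
form $T$ is $c$ times the norm form of a quadratic field extension $E$. If $E$
embeds in $B$ and $c=\N b$, then the plane $bE\subset B$ carries the form $T$.
Its orthogonal complement is again an $E$-line. By Witt's theorem,
$Q^{-1}(T)\subset B^2$ is then a single $SO(B)$-orbit, whose stabilizer is the
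norm one torus $E^1$. This applies to \emph{both} $D$ and $M$ in two situations:
over $F_v$ with $v\in\Sigma$, and over $F$ when $T$ is anisotropic at every
$v\in\Sigma$.

For each $v\in\Sigma$, fix an anisotropic $T_v\in\Sym_2(F_v)$, and let
$\Omega_v$ be its orbit under $GL_2(\mathcal O_v)$. Choose $x_v\in B_v^2$ with
$Q(x_v)=T_v$, and a compact open subgroup $C_v$ of $SO(B_v)$. The set
$C_v\,x_v\,GL_2(\mathcal O_v)$ is compact, and it is open because the orbit of
$x_v$ under $SO(B_v)\times GL_2(F_v)$ is open. A positive multiple $\phi_{B,v}$
of its characteristic function satisfies
\begin{equation}\label{E:orbital}
 \int_{SO(B_v)}\phi_{B,v}(h^{-1}x)\,dh=
 \begin{cases}1&\text{if }Q(x)\in\Omega_v,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\phi_{B,v}$ has non-zero image in $\cR(B_v)$. Put
$\phi_B=\bigotimes_{v\in\Sigma}\phi_{B,v}$.

\begin{Lem}\label{L:match}
Let $\Phi$ be a Schwartz function on $(B\otimes\A^\Sigma)^2$, or the absolute
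value of one. Then
\[ J_B(\Phi)=\int_{[SO(B)]}\sum_{x\in B^2}(\Phi\otimes\phi_B)(h^{-1}x)\,dh \]
converges absolutely, and $J_D(\Phi)=J_M(\Phi)$.
\end{Lem}

\begin{proof}
Suppose first that $\Phi\geq0$, and group the terms by $T=Q(x)$. Only those
$T\in\Sym_2(F)$ which lie in every $\Omega_v$ contribute. By the remark above,
each such $T$ gives exactly one rational orbit, say that of $x_{B,T}$, and the
stabilizer $E^1$ depends only on $T$. Choose a measure on $E^1(\A)$ which gives
volume one to the compact groups $E^1(F_v)$, $v\in\Sigma$. By \eqref{E:orbital},
the contribution of $T$ is
\[ \vol([E^1])\int_{E^1(\A^\Sigma)\backslash SO(B)(\A^\Sigma)}
   \Phi(h^{-1}x_{B,T})\,dh. \]
By Witt's theorem, applied over $\mathcal O_v$ at almost all places, $x_{D,T}$
and $x_{M,T}$ are conjugate under $SO(B)(\A^\Sigma)$. The induced automorphism of
$E^1$ is the identity or inversion at each place, so it preserves the measure.
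The contribution of $T$ is therefore the same for $D$ and $M$.

Thus $J_M(\Phi)=J_D(\Phi)$, which is finite because $[SO(D)]$ is compact. This
proves absolute convergence, and the same computation now applies to any $\Phi$.
\end{proof}

\begin{Prop}\label{P:transfer}
Let $\sigma$ be a unitary cuspidal representation of $GSp_4(\A)$ such that
$\Theta_M(\sigma)$ consists of cusp forms.
\begin{enumerate}
\item[(i)] If $\cP_D$ is non-zero on $\Theta_D(\sigma)$, then $\cP_M$ is non-zero
on $\Theta_M(\sigma)$.
\item[(ii)] The converse holds if
$\Hom_{Sp_4(F_v)}(\omega_{M,v},\sigma_v)=0$ for every $v\in\Sigma$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $\phi\in S(B_\A^2)$, $\xi\in S(\HH_\A^2)$ and $f\in\sigma$, set
\[ \Lambda_B(\phi,\xi,f)=\cP_B(\theta(\phi\otimes\xi,f))
   =\int_{[SO(B)]}\int_{[Sp_4]}
    \theta_\phi(g,h)\,\theta_\xi(g,1)\,\overline{f(g)}\,dg\,dh. \]
The functions $\phi\otimes\xi$ span a dense subspace of $S(V_{B,\A}^2)$. The
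linear form $\cP_B(\theta(\,\cdot\,,f))$ is continuous by the Banach-Steinhaus
theorem, being a limit of integrals over compact sets. So $\cP_B$ is non-zero on
$\Theta_B(\sigma)$ if and only if $\Lambda_B\neq0$. We claim that
\begin{equation}\label{E:key}
 \Lambda_D(\Phi\otimes\phi_D,\xi,f)=\Lambda_M(\Phi\otimes\phi_M,\xi,f)
 \qquad\text{for all }\Phi,\ \xi,\ f.
\end{equation}

Let $K\subset Sp_4(F_\Sigma)$ be a compact open subgroup fixing $\phi_D$ and
$\phi_M$. By weak approximation, finitely many elements of $Sp_4(F)$ suffice to
move every point of a Siegel set into $Sp_4(\A^\Sigma)K$. We may thus integrate
$g$ over a fundamental domain which lies both in $Sp_4(\A^\Sigma)K$ and in
finitely many translates of a Siegel set. For $g=g^\Sigma k$ in this domain,
\[ \int_{[SO(B)]}\theta_{\Phi\otimes\phi_B}(g,h)\,dh=J_B(\omega(g^\Sigma)\Phi). \]
By Lemma \ref{L:match}, this does not depend on $B$. By the same lemma, the
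integral of $|\theta_{\Phi\otimes\phi_B}(g,h)|$ is at most
$J_D(|\omega(g^\Sigma)\Phi|)$. This bound has moderate growth in $g$, by the
Iwasawa decomposition and the compactness of $[SO(D)]$. As $f$ decreases rapidly,
we may interchange the two integrals in $\Lambda_B$, and \eqref{E:key} follows.

The form $\Lambda_B$ is invariant under $SO(B)(\A)$ acting on $\phi$, and under
$Sp_4(\A)$ acting on all three variables. So it depends on the
$\Sigma$-component $\phi_\Sigma$ of $\phi$ only through its image in
$\bigotimes_{v\in\Sigma}\cR(B_v)$, and
\[ \mathcal N_B=\{\phi_\Sigma:\ \Lambda_B(\Phi\otimes\phi_\Sigma,\xi,f)=0
   \text{ for all }\Phi,\xi,f\} \]
may be regarded as an $Sp_4(F_\Sigma)$-submodule of this tensor product. By
\eqref{E:key}, $\phi_D\in\mathcal N_D$ if and only if $\phi_M\in\mathcal N_M$.
\vskip 5pt

(i) By (T4), $\bigotimes_v\cR(D_v)$ is irreducible. If $\Lambda_D\neq0$, then
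$\mathcal N_D=0$, so $\phi_D\notin\mathcal N_D$. Hence
$\phi_M\notin\mathcal N_M$ and $\Lambda_M\neq0$.
\vskip 5pt

(ii) Suppose that $\Lambda_M\neq0$ but $\Lambda_D=0$. Then
$\phi_M\in\mathcal N_M$, so $\mathcal N_M$ contains $\bigotimes_v\cR^0_v$ by
(T4). Replace the factors $\cR(M_v)$ by $\cR_v^0$ one at a time, and let $v$ be
the place at which the restriction of $\Lambda_M$ first becomes zero. Fixing
suitable data away from $v$, we get a non-zero $Sp_4(F_v)$-invariant form on
\[ (\cR(M_v)/\cR^0_v)\otimes\omega_{\HH,v}\otimes\overline{\sigma}_v. \]
The first factor is a quotient of $\omega_{\HH,v}$, and
$\omega_{\HH,v}\otimes\omega_{\HH,v}\cong\omega_{M,v}$. So
$\Hom_{Sp_4(F_v)}(\omega_{M,v},\sigma_v)\neq0$, contrary to the hypothesis.
\end{proof}

\section{\bf The Implications (A) $\Longrightarrow$ (B) and (B) $\Longrightarrow$ (A)}

We can now prove Theorem \ref{T:main}(i), using two more of the local lemmas of
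Section \ref{S:local}.
\vskip 5pt

Assume (A), and take $\sigma$ from Proposition \ref{P:sigma} with $B_0=D$. By
Proposition \ref{P:transfer}(i), $\cP_M$ is non-zero on
$\Theta_M(\sigma)\subset\Pi\boxtimes\mu$. So $\Pi$ has a Shalika period by Lemma
\ref{L:periods}, and Theorem \ref{T:JS} gives the pole. Now let $v\in\Sigma$. The
representation $\pi_{D,v}$ has a non-zero Shalika functional, and
$\pi_{D,v}\boxtimes\mu_v$ corresponds to $\sigma_v$. The twisted Jacquet module
of $\sigma_v$ at $T_0$ is non-zero by Proposition \ref{P:sigma}(i). Lemma
\ref{L:division} then gives the local condition in (B).
\vskip 5pt

Assume (B). By Theorem \ref{T:JS}, $\Pi$ has a Shalika period, so we may take
$\sigma$ from Proposition \ref{P:sigma} with $B_0=M$. Let $v\in\Sigma$. By (G1)
and the local condition in (B), $\Pi_v$ is not induced from two
square-integrable representations of $GL_2(F_v)$ with central character $\mu_v$.
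Lemma \ref{L:split} shows that $\Hom_{Sp_4(F_v)}(\omega_{M,v},\sigma_v)=0$. By
Proposition \ref{P:transfer}(ii), $\cP_D$ is non-zero on
$\Theta_D(\sigma)\subset\pi_D\boxtimes\mu$, and (A) follows from Lemma
\ref{L:periods}. \qed

\section{\bf The Conditions (C), (D) and (E)}

Here we prove Theorem \ref{T:main}(ii). For $v$ outside a finite set $S$, we may
write $\tau_v$ as the principal series attached to unramified characters
$\chi_1,\chi_2$. Then $\pi_{D,v}\cong\Pi_v$ is the spherical subquotient of
$(\chi_1\circ\det)\times(\chi_2\circ\det)$, as one sees by comparing Satake
parameters. By Lemma \ref{L:jacquet} and the exactness of the twisted Jacquet
functor, every $h\in D_v^\times$ satisfies
\begin{equation}\label{E:speh}
 \cW(\Delta(h)\varphi)=\omega_\tau(\N h)\,\cW(\varphi)
 \qquad\text{for all }\varphi\in\pi_D.
\end{equation}
Every $h\in D^\times$ satisfies \eqref{E:speh} as well, by automorphy. The
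elements of $D_\A^\times$ satisfying \eqref{E:speh} form a closed subgroup, so by
weak approximation they exhaust $D_\A^\times$. Therefore
\[ \cS_D(\varphi)=\cW(\varphi)\int_{[PD^\times]}(\omega_\tau\mu^{-1})(\N h)\,dh. \]
The form $\cW$ is non-zero on $\pi_D$, because of the Fourier expansion
$\varphi(g)=\sum_{\beta\in D^\times}\cW(d(\beta)g\varphi)$. Since $\N$ is
surjective, the integral is non-zero exactly when $\omega_\tau=\mu$. This proves
that (C) and (D) are equivalent.

Next, $\chi=\omega_\tau\mu^{-1}$ satisfies $\chi^2=1$, and the Satake parameters
give, as in \cite[\S 6]{GT1},
\[ L^S(s,\pi_D,{\textstyle\bigwedge^2}\otimes\mu^{-1})
   =L^S(s-1,\chi)\,L^S(s+1,\chi)\,L^S(s,\tau\times\tau^\vee\otimes\chi). \]
The last two Euler products converge absolutely at $s=2$. So there is a pole at
$s=2$ exactly when $\chi=1$, and (D) is equivalent to (E). \qed

\section{\bf The Local Lemmas}\label{S:local}

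In this section, all groups and spaces are over a $p$-adic field $k$. We write
$D$ for the quaternion division algebra over $k$, $M=M_2(k)$, and $B$ for either
of them. Nothing here depends on the global arguments above.

The first lemma is a special case of computations of Prasad \cite{P}.

\begin{Lem}\label{L:jacquet}
Let $\tau_1,\tau_2$ be finite-dimensional irreducible representations of
$B^\times$. Then $(\tau_1\times\tau_2)_{N,\psi\circ\Tr}\cong\tau_1\otimes\tau_2$
as representations of $\Delta(B^\times)$.
\end{Lem}

\begin{proof}
At a point of $P\backslash GL_2(B)$ outside the open $N$-orbit, $\psi\circ\Tr$
is non-trivial on the stabilizer in $N$. For $B=D$ the stabilizer is $N$. For
$B=M$ the point is a plane in $k^2\oplus k^2$ whose first projection lies in a
line $\ell$, and it is fixed by all $n(x)$ with $\ell x=0$. The stabilizer acts
trivially on the fiber, since unipotent elements act trivially on $\tau_i$. So
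only the open orbit contributes. On it, the map
$f\mapsto\int_B f(wn(x))\psi(-\Tr x)\,dx$, with
$w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, gives the
isomorphism.
\end{proof}

The second is the simplest case of Kudla's induction principle \cite{K1}.

\begin{Lem}\label{L:induction}
Suppose that $\sigma$ corresponds to the representation $\tau_1\boxtimes\tau_2$
of $GSO(B)$, and let $\mu$ be the common central character of the $\tau_i$. Then
$\sigma$ corresponds to an irreducible subquotient of the representation
$(\tau_1\times\tau_2)\boxtimes\mu$ of $GSO(V_B)$.
\end{Lem}

\begin{proof}
Define a surjection $r:\omega_{V_B}\to\omega_B$ by
\[ r\phi(y_1,y_2)=\int_{k^2}\phi(y_1+t_1e,\,y_2+t_2e)\,dt_1\,dt_2. \]
It is $Sp_4$-equivariant, since on the factor $\omega_\HH=S(W)$ it is evaluation
at $0$. The element
$p=\left(\left(\begin{smallmatrix}\alpha&*\\0&\beta\end{smallmatrix}\right),z\right)$
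has similitude factor $\lambda=z^2\,\N\alpha\,\N\beta$. It multiplies $e$ by
$a=z\N\alpha$, and acts on $e^\perp/ke=B$ by $p_0:x\mapsto z\alpha x\bar\beta$.
A change of variables gives
\[ r\circ\omega_{V_B}(g,p)=|a^2/\lambda|\;\omega_B(g,p_0)\circ r. \]
Here $|a^2/\lambda|=|\N\alpha/\N\beta|=\delta_P^{1/2}(p)$. Frobenius reciprocity
now gives a non-zero $R_{V_B}$-map from $\omega_{V_B}$ to
$\sigma\otimes((\tau_1\times\tau_2)\boxtimes\mu)$, and $\tau_1\times\tau_2$ has
finite length.
\end{proof}

A \emph{Shalika functional} on a representation $\pi$ of $GL_2(B)$ is a
$\Delta(B^\times)$-map $\pi_{N,\psi\circ\Tr}\to\mu\circ\N$. We write
$\sigma_{T_0}$ for the Jacquet module of $\sigma$ along the Siegel unipotent
radical, twisted by the character attached to $T_0$.

\begin{Lem}\label{L:division}
Suppose that $\sigma$ corresponds to the representation $\pi\boxtimes\mu$ of
$GSO(V_D)$, that $\pi$ has a non-zero Shalika functional, and that
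$\sigma_{T_0}\neq0$. Then $\pi$ is not of the form $\tau_1\times\tau_2$ with both
$\tau_i$ of central character $\mu$.
\end{Lem}

\begin{proof}
Suppose that it is, and let $\tau=\tau_1\boxtimes\tau_2$, an irreducible
representation of $GSO(D)$. By Lemma \ref{L:jacquet}, $\tau$ has a non-zero
vector fixed by $PD^\times$, the stabilizer of $(1,0)\in D^2$ in the compact group
$SO(D)$. Restriction of functions to the orbit of $(1,0)$ shows that
$(\omega_D\otimes\tau^\vee)_{SO(D)}\neq0$. By (T3) this representation has an
irreducible quotient $\sigma'$, which corresponds to $\tau$.

By Lemma \ref{L:induction}, $\sigma'$ also corresponds to $\pi\boxtimes\mu$, so
$\sigma'\cong\sigma$ by (T3). But $(\omega_D)_{T_0}=0$, since the anisotropic
space $D$ does not represent $T_0$. Hence $\sigma_{T_0}=0$, a contradiction.
\end{proof}

The last lemma uses a variant of the see-saw argument of Kudla and Rallis
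\cite{KR2}.

\begin{Lem}\label{L:split}
Let $\Pi$ be an irreducible unitary representation of $GL_4(k)$ which is either
square-integrable or of the form $\delta_1\times\delta_2$ with $\delta_i$
essentially square-integrable. Let $\sigma$ be a unitary representation
corresponding to $\Pi\boxtimes\mu$. If $\Hom_{Sp_4}(\omega_M,\sigma)\neq0$, then
$\Pi=\delta_1\times\delta_2$ with both $\delta_i$ of central character $\mu$.
\end{Lem}

\begin{proof}
Write $V=V_M$ and $\rho=\Pi\boxtimes\mu$. Using the inner product of $\sigma$,
pair the surjection \eqref{E:onto} with a non-zero map $\omega_M\to\sigma$. We
have $\overline{\omega}_M\cong\omega_M$ and $V\oplus M\cong\HH^5$. So we obtain a
non-zero form on $\omega_{\HH^5}\otimes\rho^\vee$, invariant under
$Sp_4\times SO(V)$. The induced representation $\mathcal I$ in (T5) is unitary
and admissible, so the $Sp_4$-coinvariants of $\omega_{\HH^5}$ are a direct
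summand of it. Hence there is a non-zero $SO(V)$-invariant pairing between
$\mathcal I$ and $\rho^\vee$.

The space $\mathcal I$ consists of the smooth sections of a line bundle on the
variety of isotropic $5$-planes $L\subset V\oplus M$. The stabilizer of $L$ acts
on the fiber by $|\det(h|L)|^2$. Stratify this variety by the dimension
$j\in\{1,2,3\}$ of $X=L\cap V$. Let $P_X\subset SO(V)$ be the stabilizer of $X$,
with unipotent radical $N_X$. The projection of $L$ to $V$ is $X^\perp$. So an
element $h$ of $GL(X)N_X$ satisfies $(h-1)L\subset X$. It therefore fixes $L$ and
acts on the fiber by $|\det(h|X)|^2$. It follows that $\mathcal I|_{SO(V)}$ has a
finite filtration whose quotients are induced, without normalization, from
representations of groups $P_X$ on which $GL(X)N_X$ acts by $|\det|^2$.

Some irreducible $SO(V)$-summand of $\rho^\vee$ thus embeds in the contragredient
of one of these quotients. This summand is generic for some Whittaker datum,
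because $\Pi$ is generic. If $j\geq2$, it would embed in a representation
induced from a non-generic representation of the Levi factor of $P_X$, which is
impossible by Rodier's heredity theorem. So $j=1$, and we may take $X=ke$.

In this case $GL(X)=\{(d(a),a^{-1}):a\in k^\times\}$, and $|a|^2$ is the value of
$\delta_P^{1/2}$. So the trivial character of $GL(X)$ occurs in the normalized
Jacquet module of $\rho^\vee=\overline\rho$ along $P$, and hence in that of
$\rho$. In other words, the normalized Jacquet module of $\Pi$ along $P$ has a
subquotient $\rho_1\otimes\rho_2$ in which $\rho_1$ has central character $\mu$.

Since $\mu$ is unitary, Casselman's criterion shows that $\Pi$ is not
square-integrable. So $\Pi=\delta_1\times\delta_2$. By the geometric lemma, either
$\rho_1$ is one of the $\delta_i$, or each $\delta_i$ is a twist
$St\otimes\chi_i$ of the Steinberg representation and $\rho_1$ has central
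character $\chi_1\chi_2|\cdot|$. The latter character is not unitary, as
$(\chi_1\chi_2)^2=\mu^2$. So one $\delta_i$ has central character $\mu$. Since
$\Pi$ has central character $\mu^2$, the other one does too.
\end{proof}

\end{document}
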